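\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\qed{\hfill$\Box$\medskip}
\def\E{\mathbf E}\def\P{\mathbf P}\def\Z{\mathbb Z}\def\F{\mathcal F}
\def\la{\langle}\def\ra{\rangle}\def\ez{\epsilon}\def\dz{\delta}

\begin{document}

\begin{center}{\Large\textbf{Many-Particle Reactions Obey the Renormalized Rate Equation down to the Critical Dimension}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Random walks on $\Z^d$ react according to $kA\to\ell A$, instantly or at a finite rate, when $k$ of them share a site. We find the exact asymptotics of the particle density whenever $(k-1)d\ge2$. For three-particle reactions on $\Z$, the critical case, the density is asymptotic to $(\sqrt3\log t/(2\pi(3-\ell)\sigma^2t))^{1/2}$ at every reaction rate. This proves the renormalization group prediction of Lee (1994). For $k\ge3$, earlier rigorous asymptotics, due to Stephenson (2001), required $d\ge2k+4$. As an application we show that the rescaled surviving particles converge to a Poisson process.
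\end{abstract}

\noindent\textit{AMS 2000 subject classifications.} Primary 60K35; secondary 82C22, 60G55.

\noindent\textit{Key words and phrases.} annihilating random walks, three-particle reaction, critical dimension, logarithmic correction, rate equation.

\noindent\textbf{Abbreviated Title:} Many-particle reactions

\section{Introduction}

\subsection{Motivation}

Suppose that particles diffuse, and that $k$ particles which meet are replaced by $\ell<k$ particles. The law of mass action gives $\rho'=-\beta\rho^k$ for the density, so that $\rho(t)$ is of order $t^{-1/(k-1)}$. Physicists expect this to be correct above the dimension $2/(k-1)$, with a logarithmic correction in that dimension; see \cite{KMOR,bA,Kr}. Lee \cite{Lee} computed the amplitude of the correction by field theory. For three-particle reactions on the line, with diffusion constant $D_0$, the prediction is
\begin{equation}\label{lee}
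\rho(t)\sim\Big(\frac{\sqrt3}{4\pi(3-\ell)}\,\frac{\log t}{D_0t}\Big)^{1/2},
\end{equation}
independently of the reaction rate and of the initial density; see also \cite{THV}.

The rigorous theory is mostly about $k=2$. Bramson and Griffeath \cite{BG} and Arratia \cite{Ar} treated instant coalescence and annihilation by duality with the voter model. Van den Berg and Kesten justified a modified rate equation for partial coalescence, first for $d\ge6$ \cite{BK1} and then for $d\ge3$ \cite{BK2}. Planar correlation functions were found in \cite{LTZ}, and in one dimension there are Pfaffian formulas; see \cite{PTZ} and the references there. For $k\ge3$ the voter model duality is lost. The closest result is that of Stephenson \cite{St}, who extended the method of \cite{BK1} to threshold rules that remove one or two particles, under monotonicity conditions and for $d\ge2k+4$. We know of no proof of (\ref{lee}), even up to constant factors.

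Our starting point is the argument by which He \cite{He}, following \cite{CDP,CP05,CP08}, derived super stable limits of Lotka--Volterra models. Over a short time window, a local interaction is replaced by a function of the smoothed density, with a coefficient that comes from the collisions of a few independent walks. In \cite{He} this works for transient kernels and also for one-dimensional kernels of Cauchy type, where the return probability is of order $1/t$ and the coefficient is the inverse of a truncated Green function. Three walks of finite variance on $\Z$ also meet with probability of order $1/t$. We shall apply the same replacement to them, and more generally to $k$ walks on $\Z^d$.

\subsection{Our model}

Fix integers $k\ge2$ and $0\le\ell<k$, put $\mu=k-\ell$, and let $\lambda\in(0,\infty]$. We write $\eta_t(x)$ for the number of particles at $x\in\Z^d$ at time $t$. Each particle jumps from $x$ to $y$ at rate $p(y-x)$. A site with $m$ particles loses $\mu$ of them at rate $\lambda\binom mk$. When $\lambda=\infty$, the loss occurs as soon as the site holds $k$ particles. We assume throughout:

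\medskip
\noindent{\bf(A1)} $p$ is a symmetric, irreducible probability kernel of finite range on $\Z^d$, and $p(0)=0$.

\smallskip
\noindent{\bf(A2)} The $\eta_0(x)$ are i.i.d.\ with a finite exponential moment, and $\P(\eta_0(0)\notin k\Z)>0$. If $\lambda=\infty$, then $\eta_0(0)\le k-1$.

\medskip
One particle per site is allowed, as are Bernoulli initial states and, for $\lambda<\infty$, Poisson initial states.

We use the usual construction by Poisson clocks. For each $i\ge1$, site $x$ has a jump clock of rate one with marks of law $p$. A ring moves a particle from $x$ by the mark if $\eta(x)\ge i$. If $\lambda<\infty$, the site also has for each $i\ge1$ a reaction clock of rate $\lambda$, which acts if $\binom{\eta(x)}k\ge i$. Let $(\F_t)$ be the filtration of the process. The density $\rho(t)=\E\eta_t(0)$ is nonincreasing.

Let $p_r(x)$ be the transition function of the rate one walk with kernel $p$. With $1/\infty=0$, define
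\begin{equation}\label{defG}
q=\frac{(k-1)d}2,\qquad G(t)=\frac1\lambda+\int_0^t\sum_xp_r(x)^k\,dr,\qquad \beta(t)=\frac{\mu}{k!\,G(t)},
\end{equation}
and
\begin{equation}\label{defn}
n(t)=\big((k-1)\beta(t)\,t\big)^{-1/(k-1)}.
\end{equation}
The integral in $G$ is the expected time that $k$ walks started at one site spend together up to time $t$. We have $G(\infty)<\infty$ exactly when $q>1$.

\subsection{Main results}

We begin above the critical dimension. This covers all $d\ge2$ when $k=3$, and all $d\ge1$ when $k\ge4$.

\begin{theorem}\label{T1}
Assume (A1), (A2) and $(k-1)d>2$. Then, as $t\to\infty$,
$$\rho(t)\sim\Big(\frac{k!\,G(\infty)}{(k-1)(k-\ell)\,t}\Big)^{1/(k-1)}.$$
\end{theorem}

Next we consider the critical cases, in which $\lambda$ disappears from the answer.

\begin{theorem}\label{T2}
Assume (A1) and (A2). If $k=3$, $d=1$ and $\sigma^2=\sum_xx^2p(x)$, then
$$\rho(t)\sim\Big(\frac{\sqrt3}{2\pi(3-\ell)\sigma^2}\,\frac{\log t}{t}\Big)^{1/2}.$$
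If $k=d=2$ and $p$ has covariance matrix $\Sigma$, then $\rho(t)\sim\log t/(2\pi(2-\ell)\sqrt{\det\Sigma}\;t)$.
\end{theorem}

Since $D_0=\sigma^2/2$, the first assertion is (\ref{lee}). As an application we describe the positions of the survivors. For instant reactions with $k=2$, this kind of limit goes back to \cite{Ar}.

\begin{theorem}\label{T3}
Assume (A1), (A2) and $(k-1)d\ge2$. Then $\P(\eta_t(0)\ge1)\sim\rho(t)$. The point process obtained by multiplying all particle positions at time $t$ by $\rho(t)^{1/d}$ converges in law to a Poisson process of unit intensity on $\mathbb R^d$.
\end{theorem}

\begin{remark}\rm
Our claim of novelty concerns $k\ge3$; the proof covers $k=2$ without extra work. The only pair left out is $(k,d)=(2,1)$, where the rate equation is known to fail. The cases $\lambda=\infty$, $\ell\ge k-2$ are among the rules of \cite{St}. We do not treat the other rules of that paper, or kernels of infinite range.
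\end{remark}

\begin{remark}\rm
The replacement argument is not enough by itself. In the critical case the errors made as time doubles are only negative powers of $\log t$, and they are not summable. The rate equation corrects such errors where particles are present, but it does not fill a large empty region. We therefore make every error proportional to the actual density, and prove that a truncated density has to grow until it is close to $n(t)$.
\end{remark}

We close the introduction with some notation. From now on $q\ge1$, so either $q=1$ or $q\ge3/2$. Put
$$N(t)=\begin{cases}(\log t)^{1/(k-1)},&q=1,\\ t^{(q-1)/(k-1)},&q>1,\end{cases}\qquad\qquad\dz(t)=N(t)^{-1/(12d)}.$$
The number of particles in a cube of side $\sqrt t$ will be of order $N(t)$. When no argument is shown, $n,\rho,N,\dz$ are evaluated at $t$, which is assumed large. Constants $c,C>0$ may change from line to line. They may depend on the model, on the order of a moment and on an exponent $\ez>0$, but not on $t$. We write $O(\dz^\infty)$ for a quantity that is $O(\dz^a)$ for every $a$, and define $O(t^{-\infty})$ similarly. Finally, $\la f,g\ra=\sum_xf(x)g(x)$ and $P_rf=p_r*f$.

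Section 2 collects estimates for independent walks. Section 3 proves that $\rho(t)\sim n(t)$, which gives Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section 4.

\section{Preliminaries}

\subsection{Random walk estimates}

Let $B_r$ be the rate one walk started at $0$. We use the following standard bounds for finite range walks; see \cite{LL}. For $r\ge1$ and $r'\ge0$,
\begin{gather}
\E\exp\Big(\sup_{a\le r}|B_a|/\sqrt r\Big)\le C,\qquad p_r(x)\le Cr^{-d/2}e^{-|x|/\sqrt r},\label{tail}\\
\|p_r(\cdot+z)-p_r\|_1\le C|z|/\sqrt r,\qquad\|p_{r+r'}-p_r\|_1\le C\sqrt{r'/r}.\label{tv}
\end{gather}
The local central limit theorem gives $\sum_xp_r(x)^j\asymp(1+r)^{-(j-1)d/2}$. It also shows that, for large $s$, $k$ independent walks started in a cube of side $\lceil\sqrt s\rceil$ are at one site at time $r\in[s,2s]$ with probability of order $s^{-q}$. In the two critical cases it gives
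\begin{equation}\label{Gcrit}
G(t)\sim\frac{\log t}{2\sqrt3\,\pi\sigma^2}\quad(k=3,\ d=1),\qquad G(t)\sim\frac{\log t}{4\pi\sqrt{\det\Sigma}}\quad(k=d=2).
\end{equation}

It follows that $nt^{d/2}\asymp N$ and $n^{k-1}t\asymp G(t)$. Note also that $\dz\ge t^{-1/24}$. Considering $q=1$ and $q\ge3/2$ separately, one obtains
\begin{gather}
(\dz^2t)^{-d/2}\le C\dz^{11}n,\qquad \frac{n(t)}{n(t+\dz t)}=1+\frac\dz{k-1}+O(\dz^2),\label{scale}\\
G(t)-G(\dz^2t)+\int_0^{\dz t}(1+r)^{-q}\sqrt{\frac r{\dz t}}\,dr\le C\dz\,G(t).\label{slow}
\end{gather}
Indeed, the left side of (\ref{slow}) is $O(\log\log t)$ in the first case and $O(t^{-1/3})$ in the second. In particular $G(r)\asymp G(t)$ for $\dz^2t\le r\le t$.

For $1\le j\le k$ and $s\ge1$ put
$$\Gamma_j(s)=\frac1{G(s)}\int_0^{2s}\sum_xp_r(x)^j\,dr .$$
Since $(j-1)d/2=q(j-1)/(k-1)$, H\"older's inequality gives, for every $b>0$,
\begin{equation}\label{holder}
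b^{k-j}\,\Gamma_j(s)\le C\big(b^{k-1}s/G(s)\big)^{(k-j)/(k-1)}.
\end{equation}

\subsection{Free particles}

Fix a starting time $t$. Give the particles present at that time independent uniform labels, and agree that a reaction removes the $\mu$ participants with the smallest labels. For a set $A$ of $k$ particles, $A^-$ denotes these $\mu$ members.

Let removed particles continue to walk, using extra randomness. Given $\F_t$, this yields independent walks $X_i(r)$, $r\ge0$, which we call the \textit{free particles} started at time $t$. Each set $A$ of $k$ particles has its own Poisson clock of rate $\lambda$, which runs only while all its members are at one site. Let $\tau_A$ be the first ring and $Y_A$ the site where it occurs. If $\lambda=\infty$, then $\tau_A$ is the first time that the members are together. We say that $A$ is \textit{triggered} at $\tau_A$.

The set $A$ reacts at $\tau_A$ if none of its members has been removed before, and there are no other reactions. Thus:

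\medskip
\noindent{\bf(F1)} The particles present at time $t+r$ are among the $X_i(r)$.

\noindent{\bf(F2)} If $\tau_A\le r$, then some member of $A$ has been removed by time $t+r$.

\noindent{\bf(F3)} If $\tau_A\le r$ and $A$ does not react, then $A$ intersects a set $A'\ne A$ with $\tau_{A'}\le r$.

\medskip
Let $m_j(t)$ be the supremum, over $x_1,\dots,x_j$, of the expected number of ordered $j$-tuples of distinct particles located at $(x_1,\dots,x_j)$ at time $t$. Thus $m_1=\rho$. By (F1), H\"older's inequality and translation invariance,
\begin{equation}\label{mj}
m_j(t+r)\le\E\big(P_r\eta_t(0)\big)^j .
\end{equation}
Let $\pi$ be a probability vector and $U=\sum_i\pi(X_i(r))$. Split $U^j=U_j'+U_j''$, where $U_j'$ is the sum over $j$-tuples of distinct particles. Then
\begin{equation}\label{diag}
\E U_j'\le m_j(t)\wedge\E\la P_r\pi,\eta_t\ra^j,\qquad
\E U_j''\le C\sum_{i=1}^{j-1}m_i(t)\|\pi\|_\infty^{j-i}.
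\end{equation}

\subsection{Counting triggered sets}

The next identity is the source of the coefficient $\beta$.

\begin{lemma}\label{renew}
Let the members of $A$ start from arbitrary sites. For bounded measurable $\phi_r(x)\ge0$,
$$\int_0^s\sum_x\phi_r(x)\,\P(A\text{ is at }x\text{ at time }r)\,dr=\E\big[\Psi(\tau_A,Y_A);\,\tau_A\le s\big],$$
where
$$\Psi(r,y)=\frac{\phi_r(y)}\lambda+\int_0^{s-r}\sum_zp_{r'}(z)^k\phi_{r+r'}(y+z)\,dr'.$$
\end{lemma}

\noindent{\bf Proof.} Split the time integral at $\tau_A$. The part before $\tau_A$ vanishes if $\lambda=\infty$. Otherwise it equals $\lambda^{-1}\E[\phi_{\tau_A}(Y_A);\tau_A\le s]$, by the compensation formula. The part after $\tau_A$ is given by the strong Markov property.\qed

Let $T_A(I)$ be the time that $A$ spends at one site during the interval $I$. Take $\phi=1$ and the horizon $2s$ in Lemma \ref{renew}. For a stopping time $S$, with $\mathcal H_S$ the history of the walks and clocks up to $S$, we get
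\begin{equation}\label{hit}
\P(S\le\tau_A\le S+s\mid\mathcal H_S)\le G(s)^{-1}\E\big[T_A([S,S+2s])\mid\mathcal H_S\big].
\end{equation}
We use this for deterministic $S$ and for $S=\tau_{A'}$ with $A'\ne A$. In these cases $\tau_A=S$ has positive probability only if $\lambda=\infty$, and on that event the right side is at least one.

By the \textit{density} of a translation invariant family of sets $A$, or of pairs $(A,A')$, we mean the expected number of its members with $Y_A=0$. By translation invariance, the density is unchanged if we locate each member at another site attached to it, such as the position of one of its particles.

\begin{lemma}\label{count}
Start the free particles at time $t$, and let $s\ge1$, $r\ge0$.

(a) The sets with $\tau_A\in[r,r+s]$ have density at most $2m_k(t)s/G(s)$.

(b) The pairs of distinct intersecting sets with $\tau_A,\tau_{A'}\le s$ have density at most
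$$\frac{Cs}{G(s)}\sum_{j=1}^{k-1}m_{2k-j}(t)\,\Gamma_j(s).$$
\end{lemma}

\noindent{\bf Proof.} In (a) the density is at most $m_k(t)$ times the probability of $\{\tau_A\in[r,r+s]\}$, with one walk started at $0$ and a sum over the starting points of the others. At each fixed time the summed probability that all $k$ walks are together equals one. So (\ref{hit}) bounds the sum by $2s/G(s)$.

In (b) we may assume $\tau_A\le\tau_{A'}$. Suppose $|A\cap A'|=j$. We extract the factor $m_{2k-j}(t)$ and sum over starting points as before. Apply (\ref{hit}) to $A'$ with $S=\tau_A$. At that time the $j$ common walks are at one site. The $k-j$ walks of $A'\setminus A$ are independent of $A$, and the sum over their starting points contributes one for each site and time. Hence the expectation in (\ref{hit}) sums to $\int_0^{2s}\sum_xp_r(x)^jdr$. What remains is the sum for $A$ that was bounded in (a).\qed

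\section{Proof of Theorems \ref{T1} and \ref{T2}}

In view of (\ref{defn}) and (\ref{Gcrit}), both theorems say that $\rho(t)\sim n(t)$.

\subsection{Three key results}

We first state three propositions and deduce the theorems from them. The first is an upper bound of the correct order.

\begin{proposition}\label{P1}
There are $c,C>0$ such that for all large $t$,
$$\E\exp\Big(\frac cN\sum_xe^{-|x|/\sqrt t}\eta_t(x)\Big)\le C .$$
Moreover, $m_j(t)\le C_jn^j$ for every $j\ge1$.
\end{proposition}

The second gives a rough lower bound and rough spatial mixing.

\begin{proposition}\label{P2}
There is $B<\infty$ such that for all large $t$:

(a) $\rho\ge\dz^Bn$;

(b) if $w=(P_{\dz t}\eta_t/n)\wedge1$ and $h\ge t\dz^{-B}$, then $\mathrm{Var}(P_hw(0))\le\dz\,\E w(0)+O(\dz^\infty)$.
\end{proposition}

The third is the rate equation for one short step. Its errors are proportional to $\rho$, which is not yet known to be comparable with $n$.

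\begin{proposition}\label{P3}
There is $\gamma\in(0,1/4)$ with the following property. Let $t$ be large, $s=\dz t$, $h\in[s,2s]$ and $u=P_s\eta_t$. Then
$$P_h\eta_{t+s}=P_h\big(u-s\beta(t)u^k\big)+M+R,$$
where the fields $M,R$ are $\F_{t+s}$-measurable and, for every $x$,
$$\E[M(x)\mid\F_t]=0,\qquad\E M(x)^2\le C\dz^{11}n\rho,\qquad\E|R(x)|\le C\dz^{1+\gamma}\rho .$$
\end{proposition}

We record a consequence of Proposition \ref{P1}. Call a random variable $U\ge0$, depending on $t$, \textit{tame} if $\E U^j\le C_jn^j$ for all $j$. By (\ref{scale}) and (\ref{diag}), $\sum_ip_r(X_i(r'))$ is tame if $r\ge\dz^2t$, $r'\ge0$ and the free particles start at a time in $[t/2,t]$. This includes $P_r\eta_{t'}(0)$ for $t'\in[t/2,t]$.

For tame $U$, Markov's inequality gives $\E[U^j;U>\dz^{-\ez}n]=O(\dz^\infty)n^j$ for every $\ez>0$. Hence, for tame $U$ and $U'$,
\begin{equation}\label{tame}
\E|U^j-U'^j|\le C\dz^{-\ez}n^{j-1}\E|U-U'|+O(\dz^\infty)n^j .
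\end{equation}
By Proposition \ref{P2}(a), the last term is also $O(\dz^\infty)n^{j-1}\rho$.

\subsection{Convergence of the density}\label{conv}

Fix a large $t_0$ and define
$$\dz_j=\dz(t_j),\qquad s_j=\dz_jt_j,\qquad t_{j+1}=t_j+s_j,\qquad\kappa_j=\dz_j/(k-1).$$
Then $\dz_j\downarrow0$, $\sum\dz_j=\infty$ and $s_j\le s_{j+1}\le2s_j$. Put
$$v_j=\frac{P_{s_j}\eta_{t_j}}{n(t_j)},\qquad w_j=v_j\wedge1,\qquad a_j=\E v_j(0)=\frac{\rho(t_j)}{n(t_j)},\qquad b_j=\E w_j(0).$$
Fields inside expectations are evaluated at the origin. Since $\rho$ is monotone and $n(t)/n(t_j)\to1$ uniformly for $t\in[t_j,t_{j+1}]$, it suffices to prove that $a_j\to1$.

Let $f_j(v)=v+\kappa_j(v-v^k)$. We have $s_j\beta(t_j)n(t_j)^{k-1}=\kappa_j$, and $\E v_j^k\le C\dz_j^{-\ez}a_j$ by (\ref{tame}). So Proposition \ref{P3} and (\ref{scale}) give
\begin{equation}\label{rec}
v_{j+1}=P_{s_{j+1}}f_j(v_j)+M_{j+1}+R_{j+1}.
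\end{equation}
Here $M_{j+1}$ is $\F_{t_{j+1}}$-measurable and centered given $\F_{t_j}$, and, at every site,
$$\E M_{j+1}^2\le C\dz_j^{11}a_j,\qquad\E|R_{j+1}|\le C\dz_j^{1+\gamma}a_j .$$

\medskip
\noindent\textit{Step 1: the upper bound.} By (\ref{rec}) and Jensen's inequality,
$$a_{j+1}\le a_j+\kappa_j(a_j-a_j^k)+C\dz_j^{1+\gamma}a_j .$$
The sequence $a_j$ is bounded by Proposition \ref{P1}, so its upward steps tend to zero. For fixed $\zeta>0$ and large $j$, it decreases by at least $c\zeta\dz_j$ whenever $a_j\ge1+\zeta$. Hence $\limsup a_j\le1$. As $b_j\le a_j$, it remains to show that $b_j\to1$.

\medskip
\noindent\textit{Step 2: the truncated density.} Tameness gives $a_j\le\dz_j^{-\ez}b_j+O(\dz_j^\infty)$. With Proposition \ref{P2}(a), this shows that for large $j$,
\begin{equation}\label{ab}
\dz_j^B\le a_j\le2\dz_j^{-\ez}b_j .
\end{equation}
The function $f_j$ maps $[0,1]$ into itself, and $f_j(v)\ge1$ for $1\le v\le\dz_j^{-1/(k-1)}$. Therefore
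$$f_j(v_j)\ge f_j(w_j)-(1+v_j^k)1\{v_j>\dz_j^{-1/(k-1)}\},$$
and the last term has mean $O(\dz_j^\infty)$.

Let $W=P_{s_{j+1}}f_j(w_j)$. Then $0\le W\le1$ and $\E W\le2b_j$. Separating the cases $W\ge1/2$ and $W<1/2$, we get
$$\E(W+M_{j+1}-1)^+\le\big(2\,\E W\,\E M_{j+1}^2\big)^{1/2}+2\,\E M_{j+1}^2\le C\dz_j^5b_j .$$
Truncating (\ref{rec}) at one thus gives $w_{j+1}\ge W+M_{j+1}-R'_{j+1}$, where $R'_{j+1}\ge0$ and, by (\ref{ab}), $\E R'_{j+1}\le C\dz_j^{1+\gamma/2}b_j$. Since $w^k\le w^2$ on $[0,1]$, we may write this as
\begin{equation}\label{wrec}
w_{j+1}=P_{s_{j+1}}w_j+M_{j+1}+Z_{j+1}-R'_{j+1},\qquad Z_{j+1}\ge\kappa_jP_{s_{j+1}}(w_j-w_j^2)\ge0 .
\end{equation}
In particular,
\begin{equation}\label{brec}
b_{j+1}\ge b_j+\kappa_j\E(w_j-w_j^2)-C\dz_j^{1+\gamma/2}b_j .
\end{equation}

\medskip
\noindent\textit{Step 3: growth of $b_j$.} Fix $\zeta\in(0,1)$. Given an index $I$, let $I'$ be the first index with $t_{I'}-t_I\ge t_I\dz_I^{-B}$. Let $I''$ be the first index with $\sum_{I'\le j<I''}\kappa_j\ge6/\zeta$. In this step $o(\cdot)$ refers to $I\to\infty$. We have
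$$\sum_{I\le j<I''}\dz_j^{1+\gamma/2}\le C\dz_I^{\gamma/2}\big(\log(1/\dz_I)+1/\zeta\big)=o(1).$$
So (\ref{brec}) gives
\begin{equation}\label{mono}
b_{j'}\ge(1-o(1))b_j\qquad\text{for }I\le j\le j'\le I''.
\end{equation}
We claim that for all large $I$,
\begin{equation}\label{grow}
b_{I''}\ge\min(2b_I,\,1-\zeta).
\end{equation}
Suppose this fails. Then (\ref{mono}) shows that $b_j\le3b_I$ and $b_j\le1-\zeta/2$ for $I\le j\le I''$.

Let $I'\le J<I''$. Iterating (\ref{wrec}), we obtain
$$w_J=P_hw_I+\bar M+\bar Z-\bar R,\qquad h=s_{I+1}+\dots+s_J\ge t_I\dz_I^{-B}.$$
Here $\bar M,\bar Z,\bar R$ are sums of spatial averages of the $M_j$, $Z_j$, $R'_j$. Thus $\bar Z,\bar R\ge0$ and $\E\bar R=o(b_I)$. The terms of $\bar M$ are orthogonal, so $\E\bar M^2\le C\sum_{I\le j<J}\dz_j^{10}b_j=o(b_I)$. Taking means gives $\E\bar Z=b_J-b_I+o(b_I)$. Finally, $\mathrm{Var}(P_hw_I)=o(b_I)$ by Proposition \ref{P2}(b) and (\ref{ab}).

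Now multiply the formula for $w_J$ by $w_J$ itself. As $0\le w_J\le1$ and $\E w_J^2\le3b_I$, the Cauchy--Schwarz inequality yields
\begin{align*}
\E w_J^2&\le b_Ib_J+(3b_I)^{1/2}\big(\mathrm{Var}(P_hw_I)^{1/2}+(\E\bar M^2)^{1/2}\big)+\E\bar Z\\
&=b_Ib_J+b_J-b_I+o(b_I).
\end{align*}
Therefore
$$\E(w_J-w_J^2)\ge b_I(1-b_J)-o(b_I)\ge\zeta b_I/3 .$$
Insert this in (\ref{brec}) and sum over $I'\le J<I''$. We find $b_{I''}\ge(3-o(1))b_I$, a contradiction. This proves (\ref{grow}).

Start from a large index and apply (\ref{grow}) repeatedly, each time taking $I''$ as the new $I$. The first value $b_I$ is positive by (\ref{ab}). So after finitely many rounds all further values $b_I$ are at least $1-\zeta$. By (\ref{mono}), $\liminf b_j\ge1-\zeta$. Since $\zeta$ is arbitrary,
\begin{equation}\label{limit}
a_j\to1\quad\text{and}\quad b_j\to1 .
\end{equation}
Theorems \ref{T1} and \ref{T2} follow.\qed

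\subsection{Proof of Proposition \ref{P1}}

As in \cite{BG}, we show that a crowded cube loses a fixed fraction of its particles.

\begin{lemma}\label{group}
Let $s$ be large, and start $K=\lceil N(s)\rceil$ free particles in a cube of side $\lceil\sqrt s\rceil$. Let $\mathcal M$ be the largest number of disjoint sets $A$ of these particles with $\tau_A\le2s$. Then $\E\mathcal M\ge cK$.
\end{lemma}

\noindent{\bf Proof.} Let $\lambda'=c_0/G(s)$ with $c_0\in(0,1)$, so that $\lambda'\le\lambda$. During $[s,2s]$, mark each set $A$ at rate $\lambda'$ while its members are together. We do this by thinning its clock, or with a new clock if $\lambda=\infty$. A marked set has $\tau_A\le2s$.

Let $Z$ be the number of marks. Let $Z'$ be the number of pairs of marks whose sets intersect or coincide. Deleting one mark from each such pair shows that $\mathcal M\ge Z-Z'$.

We have $\E Z\asymp\lambda'K^ks^{1-q}\asymp c_0K$. Given a mark of $A$, consider later marks of sets $A'$ with $|A\cap A'|=j$. There are at most $CK^{k-j}$ such sets. Each walk of $A'\setminus A$ is at a given site at a given time in $[s,2s]$ with probability at most $Cs^{-d/2}$. Since $Ks^{-d/2}\asymp n(s)$, (\ref{holder}) gives
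$$\E Z'\le C\,\E Z\cdot c_0\sum_{j=1}^kn(s)^{k-j}\Gamma_j(s)\le Cc_0\,\E Z,$$
with $C$ independent of $c_0$. Choose $c_0$ so that $Cc_0\le1/2$.\qed

Fix $t$, and put $\omega(x)=e^{-|x|/\sqrt t}$ and $\theta=\theta_0/N(t)$, with $\theta_0$ small. Let $s$ be large enough for Lemma \ref{group}, with $s\le\ez_0t$ for a small constant $\ez_0$. Partition $\Z^d$ into cubes of side $\lceil\sqrt s\rceil$. At a time $r$, divide the particles in each cube into groups of size $K$, leaving fewer than $K$ over. For a group $g$, let $\mathcal M_g$ be as in Lemma \ref{group}, and let $\omega_g$ be the minimum of $\omega$ on its cube. By (F1) and (F2),
$$\la\omega,\eta_{r+2s}\ra\le\la\omega,\eta_r\ra-\sum_g\omega_g\mathcal M_g+\sum_i\Delta_i,\qquad\Delta_i=\big(\omega(X_i(2s))-\omega(X_i(0))\big)^+ .$$

Given $\F_r$, the $\mathcal M_g$ are independent and $2\theta\omega_g\mathcal M_g\le1$. Also $\omega$ varies by a bounded factor on each cube. So Lemma \ref{group} gives
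$$\E\big[e^{-2\theta\sum_g\omega_g\mathcal M_g}\mid\F_r\big]\le\exp\Big(-c\theta K\sum_g\omega_g\Big)\le\exp\big(-c\theta\la\omega,\eta_r\ra+C\theta n(s)\|\omega\|_1\big).$$
The $\Delta_i$ are conditionally independent and at most one. By (\ref{tail}), their conditional means are at most $C\sqrt{\ez_0}\,\omega(X_i(0))$. Hence
$$\E\big[e^{2\theta\sum_i\Delta_i}\mid\F_r\big]\le\exp\big(C\sqrt{\ez_0}\,\theta\la\omega,\eta_r\ra\big).$$
Define $F(r)=(\theta\|\omega\|_1)^{-1}\log\E e^{\theta\la\omega,\eta_r\ra}$. By (F1) and (A2), $F(r)\le C$ for all $r$. The two bounds above, with the Cauchy--Schwarz and Jensen inequalities, show that for some $c_1>0$ and all small $\ez_0$,
$$F(r+2s)\le(1-c_1)F(r)+Cn(s).$$

Choose $\ez_0$ so that also $(1-c_1)(1+2\ez_0)<1$. Apply the inequality with $s=\ez_0r$ at the times $r=t(1+2\ez_0)^{-i}$, $i\ge1$, until $r$ is of the order of a large constant. Since $n(r)\le(t/r)n(t)$ and $n(t)\ge c/t$, summing the geometric series gives $F(t)\le Cn(t)$. As $\theta n(t)\|\omega\|_1\le C$, the first assertion follows.

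By (\ref{tail}), $P_t\eta_t(0)\le Ct^{-d/2}\la\omega,\eta_t\ra$. Hence (\ref{mj}) gives $m_j(2t)\le C_jn(t)^j$, which is the second assertion.\qed

\subsection{Proof of Proposition \ref{P2}}

Let $D$ be the least multiple of $k$ exceeding $\sqrt t(\log t)^{13}$ if $q=1$, or exceeding $t(\log t)^3$ if $q>1$. In both cases $D/\sqrt t$ is at most a fixed power of $1/\dz$. Write $\Lambda_b=[-b,b]^d\cap\Z^d$. Let $\eta^D$ be the system on $\Lambda_D$ with periodic boundary, built from the initial values and clocks of $\eta$ in $\Lambda_D$.

\begin{lemma}\label{local}
With probability $1-O(t^{-\infty})$, we have $\eta_t=\eta_t^D$ on $\Lambda_{D/2}$.
\end{lemma}

\noindent{\bf Proof.} Distances in this proof are taken in the maximum norm. All events that we discard have probability $O(t^{-\infty})$.

By (A2), the number of free particles that visit a given site in a unit time interval has a bounded exponential moment, for both systems. So we may assume that all occupation numbers in $\Lambda_D$ stay below $(\log t)^2$ up to time $t$. Then at most $(\log t)^2$ jump clocks act at each site.

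A disagreement between the systems starts near the boundary and spreads along chains of rings of these clocks. The expected number of chains of $m$ rings from a given site in time $t'$ is at most $(t'(\log t)^2)^m/m!$. Hence, by a given time $t'\in[1,t]$, disagreement has advanced at most $Ct'(\log t)^2$. This proves the lemma when $q>1$. When $q=1$, it gives agreement on $\Lambda_{3D/4}$ at time $t^{1/3}$.

Now let $q=1$. Go from $t^{1/3}$ to $t$ by steps $r\mapsto(r+r(\log t)^{-12})\wedge t$, and put $\varrho=\sqrt r(\log t)^{-4}$. We may assume the following at every step.
\begin{enumerate}
\item[(i)] Each cube of radius $\sqrt r$ centered in $\Lambda_D$ contains at most $(\log t)^3$ particles of $\eta_r$.
\item[(ii)] In either system, no particle in $\Lambda_{2D}$ moves further than $\varrho/3$ during the step, and no particle from outside $\Lambda_{2D}$ reaches $\Lambda_D$.
\end{enumerate}
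Indeed, for one cube (i) fails with probability at most $Ce^{-c(\log t)^2}$, by Proposition \ref{P1} and $N(r)\le\log t$. By (\ref{tail}), the expected number of particles violating (ii) is at most $CD^de^{-c(\log t)^2}$.

Suppose that the systems agree on $\Lambda_b$ at time $r$, where $b\ge D/2$. Let $S$ consist of $\Lambda_{b-\sqrt r}$ and of all sites that can be reached from it by steps of length at most $\varrho$, each landing on a particle of $\eta_r$. By (i), $S\subset\Lambda_{b-\sqrt r/2}$. So, in both systems, every particle is either in $S$ or at distance more than $\varrho$ from $S$.

By (ii), no particle enters or leaves the $\varrho/2$-neighborhood of $S$ during the step. In that neighborhood the two systems start from the same state and use the same clocks. They therefore agree on $\Lambda_{b-\sqrt r}$ at the end of the step. The sum of $\sqrt r$ over all steps is at most $C\sqrt t(\log t)^{12}=o(D)$.\qed

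We now prove (a). The system $\eta^D$ cannot die out unless its initial number of particles is a multiple of $k$. If $\ell=0$, this is because the number is conserved modulo $k$. If $\ell\ge1$, every reaction leaves a particle.

The initial number lies outside $k\Z$ with probability at least $c$. If $\eta_0(0)$ is not constant modulo $k$, this follows by conditioning on all sites but one. Otherwise it follows from (A2) and $|\Lambda_D|\equiv1\pmod k$. Translation invariance on the torus gives $\P(\eta^D_t(0)\ge1)\ge cD^{-d}$. By Lemma \ref{local}, $\rho\ge cD^{-d}-O(t^{-\infty})$, which is at least $\dz^Bn$ for large $B$.

For (b), Lemma \ref{local} and (\ref{tail}) show that $w(0)$ is within $O(t^{-\infty})$ in $L^1$ of
$$\Big(n^{-1}\sum_{z\in\Lambda_{D/2}}p_{\dz t}(z)\eta^D_t(z)\Big)\wedge1 .$$
This variable depends only on the initial values and clocks in $\Lambda_D$. So $\mathrm{Cov}(w(0),w(x))=O(t^{-\infty})$, uniformly for $x\notin\Lambda_{2D}$. For the other $x$, the covariance is at most $\E w(0)^2\le\E w(0)$. Thus
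$$\mathrm{Var}(P_hw(0))\le CD^dh^{-d/2}\,\E w(0)+O(t^{-\infty}),$$
and (b) follows after increasing $B$.\qed

\subsection{Proof of Proposition \ref{P3}}

Put $s=\dz t$ and $H=\sqrt\dz\,t$, and let $\ez\in(0,1/4)$ be arbitrary. We first make the moment bounds proportional to $\rho$.

\begin{lemma}\label{rel}
For every $j\ge1$,
$$m_j(t)+m_j(t-H)\le C\dz^{-\ez}n^{j-1}\rho,\qquad\rho(t-H)-\rho(t)\le C\dz^{1/2-\ez}\rho .$$
\end{lemma}

\noindent{\bf Proof.} Fix an integer $J>4B+2$ and write $\rho_i=\rho(t-iH)$. For $0\le i\le J$, (\ref{mj}) and (\ref{tame}) give
$$m_j(t-iH)\le\E\big(P_H\eta_{t-(i+1)H}(0)\big)^j\le C\dz^{-\ez}n^{j-1}\rho_{i+1}.$$
A triggered set removes at most $\mu$ particles, and $n^{k-1}H/G(H)\le C\sqrt\dz$. So Lemma \ref{count}(a) gives, for $0\le i<J$,
$$\rho_{i+1}-\rho_i\le\vartheta\rho_{i+2},\qquad\vartheta=C\dz^{1/2-\ez}.$$
If $\rho_{i+1}>2\rho_i$, then $\rho_{i+2}>\rho_{i+1}/(2\vartheta)>2\rho_{i+1}$, and this can be repeated. If it happened for $i=0$ or $i=1$, we would get $\rho_J\ge(2\vartheta)^{-(J-2)}\dz^Bn$. For large $t$ this contradicts $\rho_J\le Cn$. Hence $\rho_2\le4\rho_0$, and both assertions follow.\qed

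Next we show that the precise smoothing scale does not matter.

\begin{lemma}\label{block}
For $\dz s\le r\le s$,
$$\E\big(P_r\eta_t(0)\big)^k-\E\big(P_s\eta_t(0)\big)^k\le C\dz^{1/4-\ez}n^{k-1}\rho .$$
\end{lemma}

\noindent{\bf Proof.} Start the free particles at time $t-H$, and write $U_r=P_{r+H}\eta_{t-H}(0)$. By (F1), (\ref{diag}), (\ref{scale}) and Lemma \ref{rel},
$$\E\big(P_r\eta_t(0)\big)^k\le\E U_r^k+C\dz\,n^{k-1}\rho .$$
By (\ref{tv}), $\E|U_r-U_s|\le C\sqrt{s/H}\,\rho(t-H)\le C\dz^{1/4}\rho$.

Let $U=\sum_ip_s(X_i(H))$. Its conditional mean is $U_s$, so $\E U_s^k\le\E U^k$. Moreover $U\ge P_s\eta_t(0)$, and the difference has mean $\rho(t-H)-\rho(t)\le C\dz^{1/4}\rho$. Now apply (\ref{tame}) to the pairs $(U_r,U_s)$ and $(U,P_s\eta_t(0))$.\qed

We can now prove the proposition. By translation invariance it suffices to take $x=0$. Start the free particles at time $t$, and put $\phi=p_h$ and $\phi_r=P_{s-r}\phi$. By Lemmas \ref{count} and \ref{rel} and by (\ref{holder}), the following bounds hold:
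\begin{align}
\text{density of sets with }\tau_A\le s&\ \le\ C\dz^{1-\ez}\rho,\label{d1}\\
\text{density of sets with }s-\dz s\le\tau_A\le s&\ \le\ C\dz^{2-\ez}\rho,\label{d2}\\
\text{density of the pairs in Lemma \ref{count}(b)}&\ \le\ C\dz^{1+1/(k-1)-\ez}\rho.\label{d3}
\end{align}

\medskip
\noindent\textit{The decomposition.} Define
$$V_0=\sum_i\phi(X_i(s)),\qquad V=\sum_AV_A,\qquad V_A=1\{\tau_A\le s\}\sum_{i\in A^-}\phi(X_i(s)).$$
Then $P_h\eta_{t+s}(0)=V_0-V+R_1$, where $R_1$ is the sum of $V_A$ over the sets that do not react. Since $\|\phi\|_1=1$, (F3) and (\ref{d3}) give
\begin{equation}\label{R1}
\E R_1\le C\dz^{1+1/(k-1)-\ez}\rho .
\end{equation}

Let $M=V_0-V-\E[V_0-V\mid\F_t]$. Given $\F_t$, the terms of $V_0$ are independent, and $V_A,V_{A'}$ are independent when $A\cap A'=\emptyset$. For intersecting sets we use $V_{A'}\le\mu\|\phi\|_\infty1\{\tau_{A'}\le s\}$. By (\ref{d1}), (\ref{d3}) and (\ref{scale}),
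$$\E M^2\le C\|\phi\|_\infty\rho\le C\dz^{11}n\rho .$$
Clearly $\E[V_0\mid\F_t]=P_hu(0)$. It remains to identify $\E[V\mid\F_t]$.

\medskip
\noindent\textit{From reactions to collisions.} By the strong Markov property,
$$\E[V\mid\F_t]=\mu\,\E\Big[\sum_{A:\,\tau_A\le s}\phi_{\tau_A}(Y_A)\,\Big|\,\F_t\Big].$$
Let $Q_r(y)=\sum_A\prod_{i\in A}p_r(y-X_i(0))$. Summing Lemma \ref{renew} over $A$ gives
$$\E\Big[\sum_{A:\,\tau_A\le s}\Psi(\tau_A,Y_A)\,\Big|\,\F_t\Big]=\int_0^s\la\phi_r,Q_r\ra\,dr .$$
We compare $\Psi(r,\cdot)$ with $G(t)\phi_r$. By (\ref{tv}),
\begin{align*}
\|\Psi(r,\cdot)-G(s-r)\phi_r\|_1&\le C\int_0^s\sum_zp_{r'}(z)^k\,\frac{|z|+\sqrt{r'}}{\sqrt s}\,dr'\\
&\le C\int_0^s(1+r')^{-q}\sqrt{r'/s}\,dr'.
\end{align*}
So (\ref{slow}) shows that $\|\Psi(r,\cdot)-G(t)\phi_r\|_1\le C\dz G(t)$ for $r\le s-\dz s$. For the remaining $r$ this norm is at most $2G(t)$. The intensity measure of the points $(\tau_A,Y_A)$ is invariant under spatial translations. Hence (\ref{d1}) and (\ref{d2}) give
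\begin{equation}\label{R2}
\E\Big|\E[V\mid\F_t]-\frac\mu{G(t)}\int_0^s\la\phi,P_{s-r}Q_r\ra\,dr\Big|\le C\dz^{2-\ez}\rho .
\end{equation}

\medskip
\noindent\textit{From collisions to the smoothed density.} Let $\dz s\le r\le s$. The quantity $k!\,Q_r$ is the part of $(P_r\eta_t)^k$ that comes from distinct particles. By (\ref{diag}), (\ref{scale}) and Lemma \ref{rel}, the rest has mean at most $C\dz\,n^{k-1}\rho$.

By Jensen's inequality $P_{s-r}[(P_r\eta_t)^k]-u^k\ge0$. The mean of this difference is the quantity bounded in Lemma \ref{block}. Thus, at every site,
$$\E\big|k!\,P_{s-r}Q_r-u^k\big|\le C\dz^{1/4-\ez}n^{k-1}\rho .$$
For $r<\dz s$ the left side is at most $m_k(t)+\E u^k\le C\dz^{-\ez}n^{k-1}\rho$. Integrate over $r$, and use $\mu/G(t)=k!\,\beta(t)$ and $s\beta(t)n^{k-1}=\dz/(k-1)$. We obtain
\begin{equation}\label{R3}
\E\Big|\frac\mu{G(t)}\int_0^s\la\phi,P_{s-r}Q_r\ra\,dr-s\beta(t)\la\phi,u^k\ra\Big|\le C\dz^{5/4-\ez}\rho .
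\end{equation}

Together, (\ref{R1}), (\ref{R2}) and (\ref{R3}) give the decomposition for any $\gamma<\min(1/4,1/(k-1))$. The terms $M$ and $R$ still involve the labels and the removed particles. We replace them by their conditional expectations given $\F_{t+s}$, which preserves the identity and all the bounds.\qed

\section{Poisson Asymptotics}

In this section we prove Theorem \ref{T3}. By Proposition \ref{P1},
$$0\le\rho(t)-\P(\eta_t(0)\ge1)\le m_2(t)\le Cn(t)^2 .$$
Since $\rho\sim n$, this gives the first assertion.

For the second, we use the notation of Section \ref{conv}. By (\ref{limit}),
$$\E|v_j(0)-1|=(a_j-b_j)+(1-b_j)\to0 .$$
Given $t$, choose $j$ with $t_{j+1}\le t<t_{j+2}$. Put $h=t-t_j\ge s_j$, and start the free particles at time $t_j$. For a bounded rectangle $O\subset\mathbb R^d$, let $O_t=\{x\in\Z^d:\rho(t)^{1/d}x\in O\}$. Then $|O_t|\sim|O|/\rho(t)$.

Given $\F_{t_j}$, the free particles are independent. By (\ref{scale}), each of them is in $O_t$ after time $h$ with probability at most $C|O_t|s_j^{-d/2}=O(\dz_j^{11})$. The sum of these probabilities is
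$$n(t_j)\sum_{x\in O_t}P_{h-s_j}v_j(x),$$
which converges to $|O|$ in $L^1$. By the Poisson limit theorem for independent rare events, the numbers of free particles in finitely many disjoint rectangles converge to independent Poisson variables, with the volumes as means.

The expected number of removed particles in $O_t$ is $|O_t|(\rho(t_j)-\rho(t))$, which tends to zero. So the same limit holds for the particles of $\eta_t$.\qed

\begin{thebibliography}{99}

\bibitem{Ar} R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, \textit{Ann. Probab.} 9 (1981), 909--936.

\bibitem{bA} D. ben-Avraham, Diffusion-limited three-body reactions in one dimension, \textit{Phys. Rev. Lett.} 71 (1993), 3733.

\bibitem{BK1} J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model, \textit{Ann. Probab.} 28 (2000), 303--352.

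\bibitem{BK2} J. van den Berg and H. Kesten, Randomly coalescing random walk in dimension $\ge3$, in \textit{In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002, 1--45.

\bibitem{BG} M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\Z^d$, \textit{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins, Rescaled voter models converge to super-Brownian motion, \textit{Ann. Probab.} 28 (2000), 185--234.

\bibitem{CP05} J. T. Cox and E. A. Perkins, Rescaled Lotka--Volterra models converge to super-Brownian motion, \textit{Ann. Probab.} 33 (2005), 904--947.

\bibitem{CP08} J. T. Cox and E. A. Perkins, Renormalization of the two-dimensional Lotka--Volterra model, \textit{Ann. Appl. Probab.} 18 (2008), 747--812.

\bibitem{He} H. He, Rescaled Lotka--Volterra models converge to super stable processes, arXiv:0809.4520.

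\bibitem{KMOR} K. Kang, P. Meakin, J. H. Oh and S. Redner, Universal behaviour of $N$-body decay processes, \textit{J. Phys. A} 17 (1984), L665.

\bibitem{Kr} P. L. Krapivsky, Diffusion-limited-aggregation processes with three-particle elementary reactions, \textit{Phys. Rev. E} 49 (1994), 3233.

\bibitem{LL} G. F. Lawler and V. Limic, \textit{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Lee} B. P. Lee, Renormalization group calculation for the reaction $kA\to\emptyset$, \textit{J. Phys. A} 27 (1994), 2633--2652.

\bibitem{LTZ} J. Lukins, R. Tribe and O. Zaboronski, Multi-point correlations for two-dimensional coalescing or annihilating random walks, \textit{J. Appl. Probab.} 55 (2018), 1158--1185.

\bibitem{PTZ} A. M. Povolotsky, R. Tribe and O. V. Zaboronski, Coalescing and annihilating random walks on the ring, arXiv:2611.21186.

\bibitem{St} D. Stephenson, Asymptotic density in a threshold coalescing and annihilating random walk, \textit{Ann. Probab.} 29 (2001), 137--175.

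\bibitem{THV} U. C. T\"auber, M. Howard and B. P. Vollmayr-Lee, Applications of field-theoretic renormalization group methods to reaction--diffusion problems, \textit{J. Phys. A} 38 (2005), R79--R131.

\end{thebibliography}

\end{document}
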